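\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\col}{\mathfrak{c}}
\newcommand{\lat}{\mathscr{L}}
\newcommand{\IH}{\mathscr{H}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\renewcommand{\emptyset}{\varnothing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title{From the first row to the last: asymptotics of the\\ $q$-Plancherel measures of classical type}
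\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Foreword}

Split a complex representation $V$ of a finite group into isotypic components, and weight each component in proportion to its dimension. This gives the \textbf{Plancherel measure} of $V$. When a finite general linear group acts on the functions on its flag variety, the components are labelled by partitions, and one obtains the \textbf{$q$-Plancherel measure} of type A. The symplectic groups lead in the same way to a measure of type B, on pairs of partitions. Conjugating the diagrams exchanges $q$ and $q^{-1}$, so we may assume $q<1$.

Let $\nu_1\geq\nu_2\geq\cdots$ be the rows of the random diagram of size $n$, the two components being merged in type B, and let $p_i=(1-q)q^{i-1}$. The main theorem of M\'eliot's thesis says that, for fixed $k$, the vector $\big((\nu_i-np_i)/\sqrt n\big)_{i\leq k}$ is asymptotically Gaussian, with covariances $\delta_{ij}p_i-p_ip_j$ \cite[Theorems 8.7 and 9.7]{Mel10}. The case of type A is joint work with F\'eray \cite{FM12}. A typical diagram has about $\log_{1/q}n$ rows, and four questions remain.
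\begin{enumerate}
\item How many rows are jointly Gaussian, and what is the speed of convergence?
\item What is the law of the other rows?
\item In type B, which component receives a given row? A formula is conjectured in \cite[Conjecture 9.8]{Mel10}.
\item Is the Gaussian behaviour common to all modules induced from a cuspidal character, as conjectured in \cite[\S9.5]{Mel10}?
\end{enumerate}

The theorem of type A was extended to other points of the Thoma simplex by M\'eliot \cite{Mel11} and Bufetov \cite{Buf12}. Bufetov uses the random words of Kerov and Vershik \cite{KV86}, and shows that each fixed row differs from a letter count by a quantity bounded in mean. Coopman \cite{Coo25} also studies the $q$-Plancherel measure through random words. These central limit theorems concern a fixed number of rows. Speeds of convergence for finite alphabets are studied in \cite{DH22}, and first-order asymptotics of strictly monotone subwords in \cite{BGM}.

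\medskip
We answer the four questions, in type A and in type B with an arbitrary second parameter $Q$. This includes type D.
\begin{enumerate}
\item The distance, over convex sets, between $(\nu_1,\ldots,\nu_k)$ and its Gaussian approximation has \textbf{exact order} $\min(1,(nq^k)^{-1/2})$, uniformly in $n$, $k$ and $Q$ (Theorem \ref{thm:long}). Thus the central limit theorem holds if and only if $nq^k\to\infty$. The same bound shows that the lengths of the rows are asymptotically independent of the components that contain them.
\item When $nq^k$ has order $1$, the rows have discrete limit laws, which oscillate with $\log n$. They are described by a determinantal process whose kernel is built from \textbf{theta functions} (Theorem \ref{thm:short}). When $nq^k\to0$, the $k$-th row is empty with high probability. Every row is therefore accounted for.
\item M\'eliot's formula is correct (Corollary \ref{cor:conj}).
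\item The estimate of the first item holds, with absolute constants, for every classical factor of every \textbf{measure of parabolic induction} (Theorem \ref{thm:parabolic}).
\end{enumerate}

Section \ref{sec:weights} recalls that the measures are given by Vandermonde determinants. In Section \ref{sec:words}, we expand these determinants and obtain a model of randomly coloured words. The finite colourings that occur are $q$-Krawtchouk ensembles. The edge limit of such ensembles at fixed $q$ has been described by Nikitin \cite{Nik26} with Al-Salam--Carlitz polynomials; we need another form of the kernel, which we derive directly. Sections \ref{sec:long} and \ref{sec:short} contain the two main theorems, and Section \ref{sec:parabolic} returns to finite groups.

\section{$q$-Plancherel measures and Vandermonde determinants}\label{sec:weights}

Until Section \ref{sec:parabolic}, we assume $0<q<1$ and $Q>0$. We write $\N=\{0,1,\ldots\}$ and $(x;q)_m=\prod_{j=0}^{m-1}(1-xq^j)$. For partitions and Schur functions we follow \cite{Mac95}. In particular, $\ell(\lambda)$ is the number of rows, $\lambda'$ is the conjugate partition, and $c(\square)$ and $h(\square)$ are the content and the hook length of a box.

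The \textbf{Hecke algebra of type B} is generated by $T_0,\ldots,T_{n-1}$, with the braid relations of type $\mathrm B_n$ and
$$(T_0-Q)(T_0+1)=0,\qquad (T_i-q)(T_i+1)=0\quad(i\geq1).$$
The algebra of type A is generated by $T_1,\ldots,T_{n-1}$. To treat both at once, we use a set of \textbf{colours}: $\col=\{+\}$ in type A and $\col=\{+,-\}$ in type B. We set
$$r=|\col|,\qquad u_+=1,\qquad u_-=-Q^{-1}.$$
The irreducible characters $\varsigma^\Lambda$ are labelled by the families of partitions $\Lambda=(\lambda^a)_{a\in\col}$ of total size $|\Lambda|=n$, with the convention that $T_0$ acts by $Q$ when $\lambda^-=\emptyset$. Their degrees are
$$\dim\Lambda=n!\prod_{a}\frac{\dim\lambda^a}{|\lambda^a|!}.$$

\begin{definition}[$q$-Plancherel measure]
Write the canonical trace $T_w\mapsto\mathbf 1_{w=1}$ as $\sum_\Lambda\omega(\Lambda)\,\varsigma^\Lambda$. The $q$-Plancherel measure is $M_n(\Lambda)=\omega(\Lambda)\dim\Lambda$.
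\end{definition}

The measure of type B in \cite{Mel10} is the case $Q=q$. We list all the rows of $\Lambda$ as $\nu_1\geq\nu_2\geq\cdots$, and we denote by $c_i\in\col$ the colour of the $i$-th one. Ties and empty rows are treated by any fixed rule.

A \textbf{window} is a family of positive integers $(m_a)_{a\in\col}$. It contains $\Lambda$ if $\ell(\lambda^a)\leq m_a$ for all $a$. In that case we consider the two lists
$$X(\Lambda)=\big(u_a\,q^{\lambda^a_i+1-i}\big)_{a\in\col,\ 1\leq i\leq m_a},\qquad Y=\big(u_a^{-1}q^{j}\big)_{a\in\col,\ j\geq m_a},$$
and we denote by $V(\Lambda)$ the Vandermonde determinant of $X(\Lambda)$. If every $m_a$ is equal to $m$, then
\begin{equation}\label{eq:weight}
\omega(\Lambda)=(1-q)^n\,\frac{V(\Lambda)}{V(\emptyset)}\ \prod_{a,b\in\col}\ \prod_{\square\in\lambda^a}\frac{1}{1-q^{m+c(\square)}u_a/u_b}.
\end{equation}
This is Hoefsmit's formula, in the form given by Geck, Iancu and Malle \cite{GIM00} and reproduced in \cite[\S2]{CJ12}. We have divided it by its value $1$ at the empty diagram. See also \cite{Ore99}, where the ratios $V(\Lambda)/V(\emptyset)$ give the weights of Markov traces.

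For an arbitrary window containing $\Lambda$, the formula becomes
\begin{equation}\label{eq:window}
\omega(\Lambda)=(1-q)^n\,\frac{D(\Lambda)}{D(\emptyset)},\qquad D(\Lambda)=V(\Lambda)\prod_{x\in X(\Lambda),\,y\in Y}(1-xy).
\end{equation}
Indeed, when all the $m_a$ are equal, the products telescope to those of \eqref{eq:weight}. Increasing one $m_a$ by $1$ adds $x_*=u_aq^{-m_a}$ to $X(\Lambda)$ and removes $1/x_*$ from $Y$. This multiplies $D(\Lambda)$ by a factor independent of $\Lambda$.

\begin{example}
For $Q=q$, formula \eqref{eq:weight} with $m=1$ gives $M_2((1),(1))=q/(1+q^2)$, as in \cite[\S9.1]{Mel10}.
\end{example}

\section{Coloured words and distribution of the parts}\label{sec:words}

Let $W$ be a word of $n$ independent letters in $\{1,2,\ldots\}$, each equal to $i$ with probability $p_i=(1-q)q^{i-1}$. A \textbf{colouring} is a sequence $\eps=(\eps_i)_{i\geq1}$ in $\col$. For each colour $a$, keep the letters $i$ of $W$ with $\eps_i=a$, and let $\lambda^a$ be the shape of this subword under the RSK correspondence. We denote the resulting family by $\Lambda(W,\eps)$. If $p^a=(p_i)_{\eps_i=a}$, then, as RSK is a bijection,
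\begin{equation}\label{eq:rsk}
\proba[\Lambda(W,\eps)=\Lambda]=\dim\Lambda\ \prod_a s_{\lambda^a}(p^a)
\end{equation}
for every fixed $\eps$. In type B, let
$$F(z)=(z;q)_\infty(-Qz;q)_\infty=\sum_{l\geq0}f_l\,z^l,\qquad g_l=\frac1{2\I\pi}\int_{1/2-\I\infty}^{1/2+\I\infty}\frac{z^{l-1}}{F(z)}\,dz\quad(l\in\Z),$$
and let $K(i,j)=\sum_{l=0}^jf_l\,g_{l+i-j}$ for $i,j\in\N$.

\begin{proposition}[Model of coloured words]\label{prop:model}
There is a law $\pi$ on colourings, independent of $n$, such that $\Lambda(W,\eps)$ has law $M_n$ when $\eps$ has law $\pi$ and is independent of $W$. In type B, for every finite $I\subset\N$,
$$\pi[\eps_{i+1}=+\text{ for all }i\in I]=\det\big(K(i,j)\big)_{i,j\in I}.$$
\end{proposition}

\begin{proof}
Take every $m_a$ equal to $m$. By \eqref{eq:weight},
\begin{equation}\label{eq:limitweight}
\omega(\Lambda)=\lim_{m\to\infty}(1-q)^n\,V(\Lambda)/V(\emptyset).
\end{equation}
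In type A the ratio is $s_\lambda(1,q,\ldots,q^{m-1})$, and \eqref{eq:rsk} concludes.

In type B, consider the matrix $(x^i)$ with rows $0\leq i<2m$ and columns $x\in X(\Lambda)$. We apply the Laplace expansion along the $m$ columns of colour $+$. The terms are indexed by the splittings $A\sqcup B$ of the rows with $|A|=m$. Write $\Sigma A=\sum_{i\in A}i$, $q^A=(q^i)_{i\in A}$ and $\Delta(A)=\prod_{i<j\text{ in }A}(q^i-q^j)$. Up to a constant sign, the term indexed by $A$ is
$$(-1)^{\Sigma A}\,(-Q)^{-\Sigma B}\,q^{(1-m)(\Sigma A+\Sigma B)}\,\Delta(A)\,\Delta(B)\,s_{\lambda^+}(q^A)\,s_{\lambda^-}(q^B).$$
Since $\Sigma A+\Sigma B$ is constant, all the terms have the same sign. Hence
\begin{equation}\label{eq:laplace}
\frac{V(\Lambda)}{V(\emptyset)}=\sum_A\pi_m(A)\,s_{\lambda^+}(q^A)\,s_{\lambda^-}(q^B),
\end{equation}
where $\pi_m$ is the probability measure proportional to $Q^{\Sigma A}\Delta(A)\Delta(B)$.

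Let $Z$ be the matrix above for $\Lambda=\emptyset$, let $\Pi$ be the coordinate projection on the columns of colour $+$, and let $U=\mathrm{diag}(t_0,\ldots,t_{2m-1})$. The same expansion gives
$$\sum_A\pi_m(A)\prod_{i\in A}(1+t_i)=\frac{\det(Z+UZ\Pi)}{\det Z}=\det(1+UZ\Pi Z^{-1}).$$
So $\pi_m$ is determinantal, with kernel $K_m=Z\Pi Z^{-1}$.

The elements of $X(\emptyset)$ are the zeros of $F_m(z)=(z;q)_m(-Qz;q)_m=\sum_lf_{l,m}z^l$. We invert $Z$ by Lagrange interpolation, and write $[v^j]$ for the coefficient of $v^j$:
\begin{align*}
K_m(i,j)&=\sum_{\substack{z>0\\F_m(z)=0}}z^i\,[v^j]\,\frac{F_m(v)}{(v-z)F_m'(z)}
=-\sum_{l=0}^jf_{l,m}\sum_{\substack{z>0\\F_m(z)=0}}\frac{z^{l+i-j-1}}{F_m'(z)}\\
&=\sum_{l=0}^j\frac{f_{l,m}}{2\I\pi}\int_{1/2-\I\infty}^{1/2+\I\infty}\frac{z^{l+i-j-1}}{F_m(z)}\,dz.
\end{align*}
For the last equality, close the contour to the right; the integrand is $O(|z|^{-2})$. In the strip $0\leq\Re z\leq1/2$, we have $|1+Qq^jz|\geq1$ and $|1-q^jz|\geq\max(1-q^j/2,\,q^j|\Im z|)$. Thus, for every $L$, we have $1/F_m(z)=O((1+|z|)^{-L})$ in this strip, uniformly in $m\geq L$. By dominated convergence, $K_m(i,j)\to K(i,j)$.

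Give the colour $+$ to the letters $i+1$ with $i\in A$, and the colour $-$ to all the others. By inclusion and exclusion, this random colouring converges in law to a colouring with kernel $K$. Let $\pi$ be the limit law. The function $\eps\mapsto\prod_as_{\lambda^a}(p^a)$ is continuous for the product topology, and the letters larger than $2m$ contribute $O(q^{2m})$ to it. Hence \eqref{eq:limitweight} and \eqref{eq:laplace} give $\omega(\Lambda)=\int\prod_as_{\lambda^a}(p^a)\,d\pi$, and we conclude by \eqref{eq:rsk}.
\end{proof}

\begin{lemma}[Density of the colours for equal parameters]\label{lem:density}
If $Q=q$, then for every $h\in\N$,
$$\pi[\eps_{2h+1}=+]=\frac12\left(1+q^h\,\frac{(q;q^2)_h}{(q^2;q^2)_h}\,\frac{(q;q^2)_\infty}{(q^2;q^2)_\infty}\right),\qquad\pi[\eps_{2h+2}=+]=\frac12.$$
\end{lemma}

\begin{proof}
Here $F(z)=(1-z)(q^2z^2;q^2)_\infty$, so Euler's expansion gives
$$f_{2h}=-f_{2h+1}=\frac{(-1)^hq^{h(h+1)}}{(q^2;q^2)_h}.$$
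Moreover $1/F(z)=(1+z)/(z^2;q^2)_\infty$. Move the contour that defines $g_l$ to the imaginary axis. For $l=0$, the pole at the origin contributes $1/2$. The odd part of the integrand has principal value $0$. Therefore
$$g_{2h}-\tfrac12\mathbf 1_{h=0}=g_{2h+1}=\frac{(-1)^h}{2\pi}\int_0^\infty\frac{x^{h-1/2}}{(-x;q^2)_\infty}\,dx.$$
Ramanujan's integral \cite{Ask80} states that, for $0<b<1$ and non-integer $\sigma>0$,
$$\int_0^\infty\frac{x^{\sigma-1}}{(-x;b)_\infty}\,dx=\frac{\pi}{\sin\pi\sigma}\,\frac{(b^{1-\sigma};b)_\infty}{(b;b)_\infty}.$$
It yields
$$g_{2h+1}=\frac{(q^{1-2h};q^2)_\infty}{2\,(q^2;q^2)_\infty}=\frac{(-1)^hq^{-h^2}(q;q^2)_h\,(q;q^2)_\infty}{2\,(q^2;q^2)_\infty}.$$
In $K(i,i)=\sum_{l\leq i}f_lg_l$, the terms $l=2h$ and $l=2h+1$ add up to $\frac12\mathbf 1_{h=0}$. So $K(2h+1,2h+1)=\frac12$ and $K(2h,2h)=\frac12+f_{2h}\,g_{2h+1}$.
\end{proof}

\section{Central limit theorem for the long parts}\label{sec:long}

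Let $G=(G_1,\ldots,G_k)$ be a Gaussian vector with means $np_i$ and covariances $n(\delta_{ij}p_i-p_ip_j)$. We compare the first $k$ rows and their colours with $G$ and an independent colouring of law $\pi$. Set
$$\Delta_{n,k}=\sum_{e\in\col^k}\ \sup_B\ \Big|M_n\big[(\nu_i)_{i\leq k}\in B,\ (c_i)_{i\leq k}=e\big]-\proba[G\in B]\ \pi\big[(\eps_i)_{i\leq k}=e\big]\Big|,$$
where $B$ runs over the convex Borel subsets of $\R^k$.

\begin{theorem}[Optimal central limit theorem]\label{thm:long}
Let $q_0<1$. There are constants $c,C>0$, depending only on $q_0$, such that in types A and B, for all $q\leq q_0$, $Q>0$ and $n,k\geq1$,
$$c\,\min\left(1,\frac1{\sqrt{nq^k}}\right)\leq\Delta_{n,k}\leq\frac{C}{\sqrt{nq^k}}.$$
In particular, $\Delta_{n,k}\to0$ if and only if $nq^k\to\infty$.
\end{theorem}

For fixed $k$, one recovers the theorems of \cite{FM12,Mel10} on the rows. Taking $B=\R^k$ and using Lemma \ref{lem:density}, we obtain \cite[Conjecture 9.8]{Mel10} with an error term.

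\begin{corollary}[M\'eliot's conjecture]\label{cor:conj}
In type B with $Q=q$, uniformly in $h\geq0$,
\begin{align*}
M_n[c_{2h+1}=+]&=\frac12\left(1+q^h\,\frac{(q;q^2)_h}{(q^2;q^2)_h}\,\frac{(q;q^2)_\infty}{(q^2;q^2)_\infty}\right)+O\big((nq^{2h+1})^{-1/2}\big),\\
M_n[c_{2h+2}=+]&=\frac12+O\big((nq^{2h+2})^{-1/2}\big).
\end{align*}
\end{corollary}

The proof of Theorem \ref{thm:long} has two steps. We first replace the rows by letter counts, one row at a time and in total variation. We then replace the counts by Gaussian variables. In both steps the errors form a geometric series, so nothing is lost as $k$ grows.

In this section, $C$ denotes constants that depend only on $q_0$. Let $N_i$ be the number of letters of $W$ equal to $i$, and let $S_i$ be the number of letters larger than $i$, with $S_0=n$. Let $\Lambda^{(i)}$ be the family of shapes obtained after erasing the letters $1,\ldots,i$ from $W$. We use the elementary bounds
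\begin{equation}\label{eq:binomial}
\esper\frac1{S+1}\leq\frac1{(n+1)p},\qquad\esper\frac1{(S+1)^2}\leq\frac2{(n+1)^2p^2},
\end{equation}
valid for a binomial variable $S$ with parameters $(n,p)$.

\begin{lemma}[Removal of one row]\label{lem:onerow}
Fix any colouring $\eps$. Split $\Lambda(W,\eps)$ into the length $H$ of the first row of $\lambda^{\eps_1}$ and the family $\Lambda^\flat$ of all the other rows. Then
$$\dtv\big((H,\Lambda^\flat),\,(N_1,\Lambda^{(1)})\big)\leq\frac{C}{\sqrt{n+1}}.$$
\end{lemma}

\begin{proof}
Let $1<i_1<i_2<\cdots$ be the other letters of colour $\eps_1$. Put $x=(p_{i_1},p_{i_2},\ldots)$ and $\alpha_j=p_{i_j}/p_1\leq q^j$. If $i_j$ does not exist, put $\alpha_j=0$ and $N_{i_j}=0$. Write $\lambda^{\eps_1}=(h,\kappa_1,\kappa_2,\ldots)$.

By the branching rule, $s_{(h,\kappa)}(p_1,x)$ is the sum of $p_1^{h+|\kappa|-|\mu|}s_\mu(x)$ over the $\mu$ such that $\mu/\kappa$ is a horizontal strip and $\mu_1\leq h$. We drop the last condition and apply Pieri's rule:
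$$s_{(h,\kappa)}(p_1,x)\leq p_1^h\,s_\kappa(x)\prod_{j\geq1}\frac1{1-\alpha_j}.$$
The hook length formula gives
$$\dim\Lambda=\binom nh\,\dim\Lambda^\flat\ \prod_{j\geq1}\left(1-\frac{\kappa_j}{h+j}\right).$$
Let $P$ and $P'$ be the laws of $(H,\Lambda^\flat)$ and $(N_1,\Lambda^{(1)})$. By \eqref{eq:rsk}, we have shown that $P\leq R\,P'$ pointwise, where
$$R=\mathbf 1_{h\geq\kappa_1}\prod_{j\geq1}\frac{1-\kappa_j/(h+j)}{1-\alpha_j}\leq\frac1{(q;q)_\infty}.$$
Since $R-1\leq R\log R$, it follows that
$$\dtv(P,P')\leq\esper'[(R-1)_+]\leq C\,\esper'[(\log R)_+].$$
Under $\esper'$, we have $h=N_1$, and $\kappa$ is the shape of the subword formed by the letters $i_1,i_2,\ldots$

Put $b_j=1/((h+j)(1-\alpha_j))$. The inequality $\log y\leq y-1$ gives
$$\log R\leq\sum_jb_j\big(\alpha_j(h+j)-\kappa_j\big).$$
The sequence $(b_j)$ is decreasing. Also $\kappa_1+\cdots+\kappa_j\geq N_{i_1}+\cdots+N_{i_j}$, because the $j$ smallest letters lie in the first $j$ rows of a semistandard tableau. Summation by parts gives $\sum_jb_j\kappa_j\geq\sum_jb_jN_{i_j}$. Hence
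$$(\log R)_+\leq\frac1{(1-q)(N_1+1)}\sum_{j\geq1}\big(j\alpha_j+|\alpha_jN_1-N_{i_j}|\big).$$
The variable $\alpha_jN_1-N_{i_j}$ is centred, with variance $np_1(\alpha_j^2+\alpha_j)\leq2nq^j$. By the Cauchy--Schwarz inequality and \eqref{eq:binomial},
\[\esper'[(\log R)_+]\leq\frac{C}{n+1}\sum_{j\geq1}\Big(jq^j+\sqrt{2nq^j}\Big)\leq\frac C{\sqrt{n+1}}.\qedhere\]
\end{proof}

\begin{proposition}[Multinomial approximation]\label{prop:tv}
For every fixed colouring $\eps$, the rows and colours of $\Lambda(W,\eps)$ satisfy
$$\dtv\big((\nu_i,c_i)_{i\leq k},\,(N_i,\eps_i)_{i\leq k}\big)\leq\frac C{\sqrt{nq^{k-1}}}.$$
\end{proposition}

\begin{proof}
Let $\Gamma_i$ be obtained from $\Lambda^{(i)}$ by inserting rows of lengths $N_1,\ldots,N_i$ in the components $\eps_1,\ldots,\eps_i$, and sorting each component. Thus $\Gamma_0=\Lambda(W,\eps)$.

Condition on $N_1,\ldots,N_i$, and subtract $i$ from the remaining letters. They form a word of $S_i$ independent letters, again with law $(p_j)$. We apply Lemma \ref{lem:onerow} to this word and to the shifted colouring. With \eqref{eq:binomial}, we get
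$$\dtv(\Gamma_i,\Gamma_{i+1})\leq C\,\esper[(S_i+1)^{-1/2}]\leq C\,(nq^i)^{-1/2}.$$
Let $d\geq0$ be the least integer such that $q^{d+1}\leq(1-q)/2$. Then $q^d\geq(1-q)/2$. Summing over $i<k+d$, we obtain
$$\dtv(\Gamma_0,\Gamma_{k+d})\leq C\,(nq^{k-1})^{-1/2}.$$

If $N_1>\cdots>N_{k+d}$ and $N_k>S_{k+d}$, then the $k$ longest rows of $\Gamma_{k+d}$ have lengths $N_1,\ldots,N_k$ and colours $\eps_1,\ldots,\eps_k$. Now $N_i-N_{i+1}$ has mean $(1-q)np_i$ and variance at most $2np_i$. Likewise, $N_k-S_{k+d}$ has mean at least $np_k/2$ and variance at most $2np_k$. By Chebyshev's inequality, the conditions fail with probability at most
$$\sum_{i<k+d}\frac2{(1-q)^2np_i}+\frac8{np_k}\leq\frac C{nq^{k-1}}.$$
We conclude with $\min(1,y)\leq\sqrt y$.
\end{proof}

\begin{lemma}[Gaussian approximation of the counts]\label{lem:gauss}
For every convex Borel set $B\subset\R^k$,
$$\big|\proba[(N_1,\ldots,N_k)\in B]-\proba[G\in B]\big|\leq C\,(nq^k)^{-1/2}.$$
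\end{lemma}

\begin{proof}
Given $N_1,\ldots,N_{i-1}$, the variable $N_i$ is binomial with parameters $(S_{i-1},1-q)$. So the variables $N_i-(1-q)S_{i-1}$ are centred and uncorrelated, with variances $\sigma_i^2=nq^i(1-q)$.

Let $\xi_1,\ldots,\xi_k$ be independent standard Gaussian variables, independent of $W$. For $0\leq i\leq k$, define $Z^{(i)}\in\R^k$ by $Z^{(i)}_l=N_l$ for $l\leq i$, and
$$Z_l^{(i)}=(1-q)\big(n-Z^{(i)}_1-\cdots-Z^{(i)}_{l-1}\big)+\sigma_l\,\xi_l\qquad\text{for }l>i.$$
Then $Z^{(k)}=(N_l)_{l\leq k}$. The vector $Z^{(0)}$ is Gaussian with the same means and covariances, so it has the law of $G$.

Condition on $N_1,\ldots,N_{i-1}$ and write $S=S_{i-1}$. The vectors $Z^{(i)}$ and $Z^{(i-1)}$ are the same affine function of $(x,\xi_{i+1},\ldots,\xi_k)$, where $x$ is the $i$-th coordinate. This coordinate is binomial with parameters $(S,1-q)$ in the first case, and has law $\mathcal N((1-q)S,\sigma_i^2)$ in the second.

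Marginals of log-concave functions are log-concave \cite{Pre73}. So the probability $\phi(x)$ of falling in $B$, given $x$, is log-concave, and the sets $\{\phi>y\}$ are intervals. Therefore the two expectations of $\phi(x)$ differ by at most twice the Kolmogorov distance between the two laws of $x$. We compare both laws with $\mathcal N((1-q)S,\,Sq(1-q))$, using the Berry--Esseen theorem for the first. The distance is at most
$$\frac C{\sqrt{(S+1)\,q}}+C\left|\frac S{nq^{i-1}}-1\right|.$$
As $S$ is binomial with parameters $(n,q^{i-1})$, the expectation of this bound is at most $C(nq^i)^{-1/2}$. It remains to sum over $i\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
For the upper bound, use Proposition \ref{prop:model}, average Proposition \ref{prop:tv} over $\eps$, and apply Lemma \ref{lem:gauss}. The counts are independent of $\eps$, and no constant depends on $Q$.

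For the lower bound, let $j=\lfloor nq^k\rfloor$ and $B=\{x\,:\,j<n-x_1-\cdots-x_k<j+1\}$. This convex set contains no integer point, so $\Delta_{n,k}\geq\proba[G\in B]$. The variable $n-G_1-\cdots-G_k$ has mean $nq^k$ and variance at most $nq^k$. The interval $(j,j+1)$ contains an open interval of length $1/2$ with an endpoint at this mean. Hence $\proba[G\in B]\geq c\min(1,(nq^k)^{-1/2})$.
\end{proof}

\section{Asymptotics of the short parts}\label{sec:short}

In this section $q$ and $Q$ are fixed. We study the rows with $nq^k$ of order $1$ or, equivalently, the first columns. In type A, M\'eliot computed a determinantal kernel for the poissonized measure and left its asymptotics open \cite[Proposition 7.3]{Mel10}. We use a form of the kernel that also exists in type B and passes easily to the limit. Limit laws with a similar dependence on $\log n$ were found by Van Peski \cite{VP24} for Hall--Littlewood measures.

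Consider the \textbf{$q$-lattice} and the \textbf{theta function}
$$\lat=\{u_aq^x\,:\,a\in\col,\ x\in\Z\},\qquad\Theta(v)=\prod_{a\in\col}(v/u_a;q)_\infty\,(qu_a/v;q)_\infty.$$
The function $\Theta$ is holomorphic on $\C^*$. Its zeros are simple, and they are the points of $\lat$. For $t>0$ and $\xi,\eta\in\lat$, set
\begin{equation}\label{eq:kernel}
\mathcal K_t(\xi,\eta)=\sum_{j\in\Z}\ \sum_{d\geq0}\ \E^{-tq^j}\,\xi^j\ \frac{t^d}{d!}\ [v^j]\,\frac{\Theta(v)}{(v-q^{-d}\eta)\,\Theta'(q^{-d}\eta)},
\end{equation}
where $[v^j]$ now denotes a Laurent coefficient. The series converges absolutely, as we check in the proof of Lemma \ref{lem:kernel}. For a partition $\kappa$, we write $E(\kappa)=\sum_{j\geq1}q^{j-1-\kappa_j}$.

\begin{theorem}[Limit law of the short parts]\label{thm:short}
Let $\Lambda$ have law $M_n$. Suppose that the integers $n$ and $s$ tend to infinity, with $t_n=n(1-q)q^{rs}\to t\in(0,\infty)$.
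\begin{enumerate}
\item The shifted columns $\big((\lambda^a)'_j-s\big)_{a\in\col,\,j\geq1}$ converge in finite-dimensional laws to a family of integers $(C^a_j)$, non-increasing in $j$. Its law is characterized by the fact that
$$\lat\setminus\big\{u_a\,q^{\,j-C_j^a}\,:\,a\in\col,\ j\geq1\big\}$$
is a determinantal process with kernel $\mathcal K_t$. Jointly, the rows $\nu_{rs+i}$, $i\in\Z$, converge to the almost surely finite variables $\#\{j\,:\,\sum_aC^a_j\geq i\}$.
\item Fix integers $(l_a)_{a\in\col}$ with sum $l$. Let $\mathcal X=(u_aq^x)_{a\in\col,\,x>-l_a}$ and $\mathcal Y=(u_a^{-1}q^x)_{a\in\col,\,x\geq l_a}$. Then
$$M_n\big[\ell(\lambda^a)\leq s+l_a\text{ for all }a\big]=\frac{\sum_\kappa(-1)^{|\kappa|}\,s_{\kappa'}(\mathcal X)\,s_\kappa(\mathcal Y)\,\E^{-t_nq^lE(\kappa)}}{\prod_{x\in\mathcal X,\,y\in\mathcal Y}(1-xy)}+O(n^{-1/r}),$$
where $\kappa$ runs over all partitions.
\end{enumerate}
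\end{theorem}

With $s=\lfloor r^{-1}\log_{1/q}n\rfloor$, every sequence of sizes has a subsequence that satisfies the hypothesis.

\begin{example}
Choose a permutation of size $n$ with probability proportional to $q^{\mathrm{maj}}$. Its shape has the $q$-Plancherel law of type A \cite[Proposition 7.2]{Mel10}, so its longest decreasing subsequence has length $L_n=\ell(\lambda)$. If $t_n=n(1-q)q^s$ converges in $(0,\infty)$, the principal specialization of Schur functions gives
$$\proba[L_n\leq s]=\prod_{d\geq1}\frac1{(1-q^d)^d}\ \sum_\kappa\ \E^{-t_nE(\kappa)}\prod_{\square\in\kappa}\frac{-q^{h(\square)}}{(1-q^{h(\square)})^2}+O(n^{-1}).$$
\end{example}

The proof uses the following function on $\lat\times\lat$. Set $P_t(z,\xi)=t^d/d!$ if $\xi=q^dz$ with $d\in\N$, and $P_t(z,\xi)=0$ otherwise. For $j\in\Z$,
\begin{equation}\label{eq:eigen}
\sum_{\xi\in\lat}P_t(z,\xi)\,\xi^j=\E^{tq^j}z^j.
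\end{equation}
Fix a window and let $N=\sum_am_a$. The formula $\dim\lambda/|\lambda|!=\det(1/(\lambda_i-i+j)!)$ gives
\begin{equation}\label{eq:frobenius}
\det\big(P_t(z,\xi)\big)_{z\in X(\emptyset),\,\xi\in X(\Lambda)}=\frac{t^{|\Lambda|}\dim\Lambda}{|\Lambda|!}.
\end{equation}
The determinant vanishes for the $N$-point subsets of $\lat$ that are not of the form $X(\Lambda)$.

Our first lemma is exact. In type A, it is a version of Day's formula for Toeplitz determinants \cite{Day75}.

\begin{lemma}[Law of the numbers of rows]\label{lem:length}
Fix a window and put $X=X(\emptyset)$. Then
$$M_n\big[\ell(\lambda^a)\leq m_a\text{ for all }a\big]=\sum_{\kappa\,:\,\kappa_1\leq N}\gamma_\kappa\,(1-\beta_\kappa)^n,$$
where
$$\gamma_\kappa=\frac{(-1)^{|\kappa|}s_{\kappa'}(X)\,s_\kappa(Y)}{\prod_{x\in X,\,y\in Y}(1-xy)},\qquad\beta_\kappa=(1-q)\,q^NE(\kappa)\in[0,1].$$
\end{lemma}

\begin{proof}
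Let $\mu$ have at most $N$ rows. Multiply \eqref{eq:frobenius} by the alternant $V(\Lambda)\,s_\mu(X(\Lambda))$ and sum over the $\Lambda$ in the window. By the Cauchy--Binet formula and \eqref{eq:eigen}, the result is $V(\emptyset)\,s_\mu(X)\exp(t\sum_{i\leq N}q^{\mu_i+N-i})$. Extracting the coefficient of $t^n$, we get
\begin{equation}\label{eq:binet}
\sum_{|\Lambda|=n}\dim\Lambda\ \frac{V(\Lambda)}{V(\emptyset)}\ s_\mu(X(\Lambda))=s_\mu(X)\Big(\sum_{i\leq N}q^{\mu_i+N-i}\Big)^n.
\end{equation}
Now expand the product in \eqref{eq:window} by the dual Cauchy identity:
$$\prod_{x\in X(\Lambda),\,y\in Y}(1-xy)=\sum_{\kappa_1\leq N}(-1)^{|\kappa|}s_{\kappa'}(X(\Lambda))\,s_\kappa(Y).$$
The series converges absolutely, and we apply \eqref{eq:binet} to each term with $\mu=\kappa'$. The complement of $\{\kappa'_i+N-i\,:\,i\leq N\}$ in $\N$ is $\{N-1+j-\kappa_j\,:\,j\geq1\}$ \cite[I.(1.7)]{Mac95}. Hence $(1-q)\sum_{i\leq N}q^{\kappa'_i+N-i}=1-\beta_\kappa$.
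\end{proof}

\begin{lemma}[Tightness]\label{lem:tight}
Under the hypothesis of Theorem \ref{thm:short}, each of the variables $(\lambda^a)'_j-s$ and $\nu_{rs+i}$ is tight.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:length} with every $m_a$ equal to $m$. We have $\beta_\kappa\leq q^{rm-|\kappa|}$. By the dual Cauchy identity,
$$\sum_\kappa\gamma_\kappa=1,\qquad\sum_\kappa|\gamma_\kappa|\,q^{-|\kappa|}\leq\prod_{x\in X,\,y\in Y}\frac{1+|xy|/q}{1-xy}.$$
The last product is bounded uniformly in $m$, since the numbers $xy$ are the $q^{i+j}u_a/u_b$ with $1\leq i\leq m$ and $j\geq0$. Therefore
$$M_n\big[\max_a\ell(\lambda^a)>m\big]=\sum_\kappa\gamma_\kappa\big(1-(1-\beta_\kappa)^n\big)\leq n\sum_\kappa|\gamma_\kappa|\,\beta_\kappa=O(nq^{rm}).$$
So all the columns are at most $s+L$, except with probability $O(q^{rL})$.

Next, let $k=rs-L$. By Proposition \ref{prop:tv},
$$M_n\Big[\sum_a(\lambda^a)'_j<k\Big]=M_n[\nu_k<j]\leq\proba[N_k<j]+O(q^{L/2}).$$
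The mean of $N_k$ has order $q^{-L}$, so this is small when $L$ is large. Together with the upper bound on each column, this gives $(\lambda^a)'_j\geq s-2L$ with probability close to $1$.

Finally, in the model of coloured words, the letters smaller than $k$ occupy at most $k-1$ rows in all. Hence $\nu_k\leq S_{k-1}$, and $\esper[\nu_k]\leq nq^{k-1}$ for every $k$.
\end{proof}

The last inequality also shows that $\nu_k=0$ with high probability when $nq^k\to0$.

\begin{lemma}[Convergence of the poissonized process]\label{lem:kernel}
Let $\Lambda$ have law $M_n$, where $n$ is itself a Poisson variable of mean $\theta$. If $s\to\infty$ and $\theta(1-q)q^{rs}\to t\in(0,\infty)$, then
$$\Xi=\big\{u_a\,q^{\lambda^a_i+1-i+s}\,:\,a\in\col,\ i\geq1\big\}$$
converges in law, in $\{0,1\}^\lat$, to a determinantal process with kernel $\mathcal K_t$.
\end{lemma}

\begin{proof}
First fix $\theta$ and $s$, and put $t'=\theta(1-q)q^{rs}$. Take every $m_a$ equal to $m>s$, so that $N=rm$. The points of $Z=q^sX(\emptyset)$ are the zeros of
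$$\Theta_{s,m}(v)=\prod_a(v/u_a;q)_{m-s}\,(qu_a/v;q)_s.$$
Let $J=\{-rs,\ldots,N-rs-1\}$. The functions
$$L_z(v)=\frac{\Theta_{s,m}(v)}{(v-z)\,\Theta_{s,m}'(z)},\qquad z\in Z,$$
form the Lagrange basis of the span of $(v^j)_{j\in J}$. For $j\in J$, set
$$\phi_j(\xi)=\E^{-t'q^j}\xi^j,\qquad\psi_j(\eta)=\sum_{z\in Z}\big([v^j]L_z(v)\big)\,P_{t'}(z,\eta).$$
By \eqref{eq:eigen}, $\sum_\eta\phi_i(\eta)\psi_j(\eta)=[v^j]\sum_zz^iL_z(v)=\delta_{ij}$. It follows that the weights $\det(\phi_j(\xi))\det(\psi_j(\xi))$ on the $N$-point subsets of $\lat$ have sum $1$, and have determinantal correlations with kernel $\sum_j\phi_j(\xi)\psi_j(\eta)$ \cite{Bor99}. This kernel is \eqref{eq:kernel} with $t'$ and $\Theta_{s,m}$ in place of $t$ and $\Theta$, the sum over $d$ being restricted by $q^{-d}\eta\in Z$.

By \eqref{eq:frobenius}, only the subsets $q^sX(\Lambda)$ have non-zero weight. The products of the elements of $X(\Lambda)$ and of $X(\emptyset)$ have ratio $q^{|\Lambda|}$, so
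$$\frac{\det(\xi^j)_{\xi\in q^sX(\Lambda),\,j\in J}}{\det(z^j)_{z\in Z,\,j\in J}}=q^{-rs|\Lambda|}\,\frac{V(\Lambda)}{V(\emptyset)}.$$
Thus the weight of $q^sX(\Lambda)$ is
$$\E^{-\theta(1-q^N)}\ \frac{\theta^{|\Lambda|}}{|\Lambda|!}\ \dim\Lambda\ (1-q)^{|\Lambda|}\,\frac{V(\Lambda)}{V(\emptyset)}\geq0.$$
By \eqref{eq:limitweight}, as $m\to\infty$ these probability measures converge pointwise, hence in total variation, to the poissonized law of $\Lambda$.

It remains to let $m$, and then $s$, tend to infinity in the kernel. Each term of the double sum converges, so we only need a summable bound. Fix $\xi,\eta\in\lat$, and let $z=q^{-d}\eta\in Z$. Choose two circles centred at $0$ that avoid $\lat$, one with radius smaller than $|\xi|$ and one with radius larger. On these circles, $\Theta_{s,m}(v)/(v-z)$ is bounded uniformly in $s$, $m$ and $z$. This function is holomorphic on $\C^*$, so Cauchy's inequalities give
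$$\Big|\xi^j\,[v^j]\frac{\Theta_{s,m}(v)}{v-z}\Big|=O(\delta^{|j|})$$
for some $\delta<1$.

The number $|z\,\Theta'_{s,m}(z)|$ is the product of the moduli of the factors of $\Theta_{s,m}$ that do not vanish at $z$. A factor whose zero has the sign opposite to $z$ is at least $1$. The other factors have the form $|1-q^e|\geq1-q^{|e|}$, and each integer $e\neq0$ occurs at most twice. So $|z\,\Theta_{s,m}'(z)|\geq(q;q)_\infty^4$.

The general term is therefore $O\big(\delta^{|j|}(t'/q)^d/d!\big)$, uniformly in $s$ and $m$. By dominated convergence, the correlation functions of $\Xi$ converge to the minors of $\mathcal K_t$. On $\{0,1\}^\lat$, this implies convergence in law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:short}]
We start with the poissonized model, for either $\theta=n+n^{2/3}$ or $\theta=n-n^{2/3}$. The random size is equivalent to $n$ in probability, so the shifted columns are tight by Lemma \ref{lem:tight}.

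The sets $\{\lambda_i+1-i\}$ and $\{j-\lambda'_j\}$ partition $\Z$. Hence the complement of $\Xi$ in $\lat$ consists of the points $u_aq^{j-((\lambda^a)'_j-s)}$. On families of non-increasing integer sequences, the map
$$(C^a_j)\mapsto\lat\setminus\{u_aq^{j-C^a_j}\}$$
is injective and continuous for the product topologies, because $j-C^a_j$ is strictly increasing in $j$. By Lemma \ref{lem:kernel}, the image of any subsequential limit is determinantal with kernel $\mathcal K_t$. So the limit is unique, and it is the same for the two choices of $\theta$.

We remove the poissonization by the usual monotonicity argument \cite{Joh98}. Adding a letter to $W$ adds a box to $\Lambda(W,\eps)$. So the probability that finitely many columns satisfy given upper bounds is non-increasing in the size. Up to $o(1)$, its value at size $n$ lies between its two poissonized values. This proves the convergence of the columns. The convergence of the rows follows from their tightness and from the equivalence
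$$\nu_{rs+i}\geq j\iff\sum_a\big((\lambda^a)'_j-s\big)\geq i.$$

For the second part, apply Lemma \ref{lem:length} with $m_a=s+l_a$, so that $n\beta_\kappa=t_nq^lE(\kappa)$. By homogeneity, we may replace $X$ by $q^sX$ and $Y$ by $q^{-s}Y=\mathcal Y$. The list $q^sX$ is obtained from $\mathcal X$ by removing terms whose moduli have sum $O(q^s)$. Schur functions have non-negative coefficients, so the dual Cauchy identity gives
$$\sum_\kappa\big|s_{\kappa'}(\mathcal X)-s_{\kappa'}(q^sX)\big|\,|s_\kappa(\mathcal Y)|\leq\prod_{\mathcal X\times\mathcal Y}(1+|xy|)-\prod_{q^sX\times\mathcal Y}(1+|xy|)=O(q^s).$$
The denominator changes by a factor $1+O(q^s)$. Finally, $\sum_\kappa|\gamma_\kappa|$ is bounded, and $(1-\beta)^n=\E^{-n\beta}+O(1/n)$ uniformly for $\beta\in[0,1]$. Since $q^s=O(n^{-1/r})$, the proof is complete.
\end{proof}

\section{Measures of parabolic induction}\label{sec:parabolic}

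Let $\mathbf G^F$ be a finite reductive group, where $\mathbf G$ is connected but its centre need not be. Let $P$ be a parabolic subgroup of $\mathbf G^F$, and let $\rho$ be an irreducible cuspidal character of a Levi complement of $P$. The \textbf{measure of parabolic induction} $M_\rho$ is the Plancherel measure of the module $V_\rho$ obtained from $\rho$ by Harish-Chandra induction.

We use the theorem of Howlett and Lehrer \cite{HL80}, \cite[Chapter 10]{Car85}. The ramification group of $\rho$ is a semidirect product $R\rtimes\Omega$, where $R$ is a finite Coxeter group. The commutant of $V_\rho$ has a basis $(T_w)_{w\in R\rtimes\Omega}$, supported on distinct double cosets of $P$, with $T_1$ the identity. The $T_w$ with $w\in R$ span a Hecke algebra $\IH$ of $R$, whose parameters are powers of the characteristic and are larger than $1$. The commutant is a crossed product of $\IH$ by $\Omega$.

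Decompose $V_\rho$ under the commuting actions of $\mathbf G^F$ and $\IH$. Choose an isotypic component $\chi\otimes E$ with probability proportional to its dimension. Then $\chi$ has law $M_\rho$. If $\Omega$ is trivial, $E$ is the usual label of $\chi$. In general, by Clifford theory, $\chi$ determines the $\Omega$-orbit of $E$. Write $R=\prod_jR_j$ with irreducible factors, and accordingly $E=\bigotimes_jE_j$. When $R_j$ has type D, the label of $E_j$ is an unordered pair of partitions, which we order uniformly at random.

\begin{theorem}[Universality for parabolic induction]\label{thm:parabolic}
The modules $E_j$ are independent. Suppose that $R_j$ has type $\mathrm A_{n-1}$, $\mathrm B_n$ or $\mathrm D_n$, and let $\mathbf q\geq2$ be the parameter of $T_1,\ldots,T_{n-1}$. After conjugating its partitions, the label of $E_j$ has law $M_n$ with $q=1/\mathbf q$. Here $Q$ is the parameter of $T_0$ in type B, and $Q=1$ in type D.

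Consequently, Theorem \ref{thm:long} holds for these labels with absolute constants, independent of the field, the group and the cuspidal character. Theorem \ref{thm:short} holds for them when $\mathbf q$ and $Q$ are fixed.
\end{theorem}

The remaining factors $R_j$ have rank at most $8$, so the theorem covers every factor whose rank can grow. It gives a precise form to the conjecture of \cite[\S9.5]{Mel10}.

\begin{proof}
View $V_\rho$ as the direct sum of the spaces of functions supported on the cosets of $P$. For $w\neq1$, the diagonal blocks of $T_w$ vanish, so its trace is $0$. The normalized character of $\IH$ on $V_\rho$ is therefore the canonical trace. This is the tensor product of the canonical traces of the factors. Hence the $E_j$ are independent, and each has the Plancherel law of its own Hecke algebra.

In types A and B, the map $T_0\mapsto T_0$, $T_i\mapsto-\mathbf q\,T_i$ $(i\geq1)$ is an isomorphism from the algebra with parameters $(\mathbf q,Q)$ to the one with parameters $(1/\mathbf q,Q)$. It preserves the canonical trace and the Jucys--Murphy elements, so it conjugates each partition of a label.

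The algebra of type $\mathrm D_n$ is a subalgebra of the algebra of type $\mathrm B_n$ with $Q=1$, and the canonical traces agree on it. For $\lambda\neq\mu$, the modules $(\lambda,\mu)$ and $(\mu,\lambda)$ restrict to the same simple module. The module $(\lambda,\lambda)$ splits into two simple modules, both labelled by $\{\lambda,\lambda\}$ \cite[\S10.4]{GP00}. For $Q=1$, formula \eqref{eq:weight} is symmetric in the two colours. So ordering the pair at random restores the measure of type B.

Finally $q\leq1/2$, and the constants of Theorem \ref{thm:long} do not depend on $Q$.
\end{proof}

\section*{Conclusion and open problems}

For fixed parameters, the behaviour of the $k$-th row is governed by the single number $nq^k$. The row is Gaussian when this number is large, it is described by the kernel $\mathcal K_t$ when it has order $1$, and it is empty when it is small. Two questions are not settled here.
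\begin{enumerate}
\item The constant in Theorem \ref{thm:long} deteriorates as $q_0\to1$, a regime that does not occur for finite groups. What happens to the short parts when $q$ tends to $1$ with $n$?
\item Theorem \ref{thm:short} gives a speed of convergence for the first columns only. Does the bound $O(n^{-1/r})$ hold for any fixed number of columns, and is it optimal?
\end{enumerate}

\end{document}
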